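\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ol}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{\bf On the classification of hereditarily self-similar\\ $p$-adic analytic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

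\begin{document}
\maketitle

\begin{abstract}
For every prime $p$, we classify the infinite $p$-adic analytic pro-$p$ groups that are hereditarily, or strongly hereditarily, self-similar of index $p$. No assumption is made on solvability, torsion or dimension. We also determine the Lie algebras of the compact $p$-adic analytic groups that are hereditarily self-similar of some index; they are all solvable. Finally, a torsion-free solvable pro-$p$ group that is strongly hereditarily self-similar of index $p$ is necessarily analytic, but this fails in the presence of torsion. These results answer several questions of Noseda and Snopce, in whole or in part.
\end{abstract}

\tableofcontents

\section*{Introduction}

A group $G$ is \textbf{self-similar of index $n$} if it has a faithful self-similar action on the rooted $n$-ary tree that is transitive on the first level. Equivalently \cite{Nek}, there are a subgroup $H$ of index $n$ and a homomorphism $\varphi:H\to G$ that is \textbf{simple}: no non-trivial normal subgroup $N$ of $G$ satisfies $N\les H$ and $\varphi(N)\les N$. A finitely generated profinite group is \textbf{hereditarily self-similar of index $n$} if all its open subgroups are self-similar of index $n$. It is \textbf{strongly} so if the same holds for the group and all its non-trivial finitely generated closed subgroups.

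The study of these properties for $p$-adic analytic groups is due to Noseda and Snopce \cite{NS1,NS2}. Consider a torsion-free $p$-adic analytic pro-$p$ group of dimension $d<p$. They proved that it is strongly hereditarily self-similar of index $p$ exactly when it is $\Z_p^d$, or $\Z_p\ltimes\Z_p^{d-1}$ with a generator acting as $1+p^s$. The solvable case is \cite[Theorem A]{NS2}, and the general case is \cite[Theorem F]{NS4}. For the weaker hereditary property they obtained the same list when $d=3$ and $p\ges5$ \cite[Theorem D]{NS2}. As far as we know, these are the best classification results available.

We remove the restrictions on dimension and torsion, and we treat both properties. To state the result, call $\gamma\in\ol{\Q}_p$ \textbf{admissible} if
\begin{itemize}
\item $\gamma^{p^n}\in1+p\Z_p$ for some $n\ges0$, and
\item in case $p=2$ and $\gamma\notin\Q_2$, the first power $\gamma^{2^n}$ lying in $\Q_2$ is congruent to $3$ modulo $4$.
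\end{itemize}
For such $\gamma$ and $m\ges1$ put
$$G(\gamma,m)=\Z_p[\gamma]^m\rtimes\gen{\gamma},$$
where $\gen\gamma$ is the closed subgroup of $\Z_p[\gamma]^*$ generated by $\gamma$, acting by multiplication. The groups of the previous paragraph are those with $\gamma=1$ or $\gamma=1+p^s$.

If $G$ is a finitely generated, torsion-free, virtually abelian pro-$p$ group, the elements with open centralizer form an open abelian normal subgroup $A$. We call $\Gamma=G/A$ the \textbf{holonomy group}; it acts faithfully on $V=A\otimes\Q_p$.

\begin{theoremx}\label{A}
Let $p$ be any prime, and let $G$ be an infinite $p$-adic analytic pro-$p$ group. Then $G$ is hereditarily self-similar of index $p$ if and only if one of the following holds.
\begin{enumerate}
\item $G\simeq G(\gamma,m)$ with $\gamma$ admissible and $m\ges1$.
\item $G$ is torsion-free and virtually abelian, $|\Gamma|=p$, and $V\simeq\Q_p^a\oplus\Q_p(\zeta_p)^b$ with $1\les b\les a$.
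\item $G$ is torsion-free and virtually abelian, $\Gamma$ is cyclic of order $p^2$, and $V\simeq\Q_p[\Gamma]$.
\end{enumerate}
Moreover, $G$ is strongly hereditarily self-similar of index $p$ if and only if either (1) holds and $\gamma$ is not a root of unity of order at least $p^2$, or (2) holds and $b=1$.
\end{theoremx}

This settles Questions 1 and 2 of \cite{NS2} for infinite analytic groups, and shows that the two properties are different. The torsion-free groups on the list with $\gamma\notin\Q_p$, or of type (2) or (3), have dimension at least $p$, so we recover \cite[Theorem F]{NS4}. The bound $d<p$ in that theorem is sharp, because $\Z_p\ltimes\Z_p[\zeta_p]$ has dimension $p$ and is of type (2) with $a=b=1$. For odd $p$ this group is not the maximal pro-$p$ Galois group of a field containing $\zeta_p$, by \cite{Ware,Quad}. So the Galois-theoretic characterization in \cite[Theorem B]{NS2} also fails in dimension $p$.

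The second result allows an arbitrary index.

\begin{theoremx}\label{B}
Let $G$ be an infinite compact $p$-adic analytic group with Lie algebra $\cL$. The following are equivalent.
\begin{enumerate}
\item Some open subgroup of $G$ is hereditarily self-similar of some index.
\item All sufficiently small open subgroups of $G$ are self-similar of uniformly bounded index.
\item $\cL$ is of one of the following types:
\begin{enumerate}
\item $\cL$ has an abelian ideal of codimension $1$;
\item $\cL$ is nilpotent of class $2$;
\item $\cL=\gen x\oplus W\oplus\gen z$, where, for a non-zero alternating form $\omega$ on $W$ and all $u,w\in W$,
$$[x,w]=w,\qquad [x,z]=2z,\qquad [u,w]=\omega(u,w)z,\qquad [w,z]=0.$$
\end{enumerate}
\end{enumerate}
\end{theoremx}

Question H of \cite{NS4} asks whether an unsolvable compact $p$-adic analytic group can be hereditarily self-similar of some index. By Theorem \ref{B} such a group is virtually solvable. Hence the answer is negative for pro-$p$ groups, and in general only a finite quotient can be responsible for unsolvability (see Remark \ref{A5}). Unboundedness of the index was shown for open subgroups of $SL_2(\Z_p)$, with $p$ odd, in \cite{NS3}. Self-similarity of individual compact open subgroups of simple algebraic groups was decided in \cite{WZ}.

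The last result concerns the hypothesis of analyticity. Its second part answers Question 3 of \cite{NS2}.

\begin{theoremx}\label{C}
Let $p$ be any prime.
\begin{enumerate}
\item A finitely generated torsion-free solvable pro-$p$ group that is strongly hereditarily self-similar of index $p$ is $p$-adic analytic, and so appears in Theorem \ref{A}.
\item The group $\F_p[[T]]\rtimes\gen{1+T}$ is strongly hereditarily self-similar of index $p$ and is not $p$-adic analytic.
\end{enumerate}
\end{theoremx}

\medskip\noindent
\textbf{Main strategy and outline of the paper.}
We apply Lie methods only to very small open subgroups, so no relation between $p$ and the dimension is needed. In \textbf{Section \ref{lie}} we show that a bound on the index forces a generic flag of $\cL$ to be compatible with a grading of $\cL$, and we deduce the structure of $\cL$. In \textbf{Section \ref{groups}} we prove the main theorems. For index $p$ the Lie algebra is so restricted that $G$ is a group of affine transformations, which can be studied directly. \textbf{Section \ref{open}} says what remains open.

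Some ingredients have precedents. Lattices with widely separated elementary divisors are used as obstructions in \cite{NS2,NS3}. The eigenvalue condition in Definition \ref{def} is modelled on \cite[Proposition 2.9.2]{Nek}. Decomposing a Lie algebra by absolute values of eigenvalues is standard in the theory of scale functions \cite{Gl}.

\medskip\noindent
\textbf{Notation.}
We normalize $|p|=p^{-1}$, and call $\lambda\in\ol\Q_p$ integral if $|\lambda|\les1$. Lattices have full rank. The symbol $\gen{\cdots}$ denotes a span or a closed subgroup, according to context, and $\zeta_n$ is a primitive $n$-th root of unity. For analytic groups we refer to \cite{DDMS}. In particular, in a finitely generated pro-$p$ group, subgroups of finite index are open and homomorphisms to profinite groups are continuous.

\section{Results on Lie algebras}\label{lie}

In this section $\cL$ is a $\Q_p$-Lie algebra of dimension $d\ges1$. Its nilradical is $\n$, and $\z$ is the center of $\n$. We say that $\cL$ is of \textbf{scalar type} if it is abelian, or if $\cL=\gen x\oplus V$ with $V$ an abelian ideal on which $\ad x$ is the identity.

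\begin{definition}\label{def}
An automorphism $\psi$ of $\cL$ is \textbf{$k$-simple} if:
\begin{enumerate}
\item[(a)] the product of the absolute values of its non-integral eigenvalues is at most $p^k$;
\item[(b)] it has a non-integral eigenvalue on every non-zero $\psi$-stable ideal.
\end{enumerate}
The algebra $\cL$ is \textbf{$k$-bounded} if for every lattice $\Lambda\subseteq\cL$ there is a $k$-simple $\psi$ with $p^k\psi\Lambda\subseteq\Lambda$.
\end{definition}

\begin{remark}\label{index}
If a linear map sends a sublattice of index at most $p^k$ of $\Lambda$ into $\Lambda$, then it satisfies (a). Indeed, by the theory of elementary divisors all its exterior powers have norm at most $p^k$.
\end{remark}

\subsection{Slope gradings}

Let $\psi$ be $k$-simple. Let $\cL_s$ be the sum of its generalized eigenspaces for the eigenvalues of absolute value $p^s$. These subspaces are defined over $\Q_p$, and $[\cL_s,\cL_t]\subseteq\cL_{s+t}$. So the map $D$ that acts as $s\in\Q$ on $\cL_s$ is a derivation, the \textbf{slope derivation} of $\psi$. The largest ideal contained in $\cL_{\les0}$ is $\psi$-stable, so by (b)
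\begin{equation}\label{eff}
\cL_{\les0}\text{ contains no non-zero ideal of }\cL.
\end{equation}

\begin{lemma}\label{proj}
There is $c=c(k,d)$ such that, if $\psi$ is $k$-simple and $p^k\psi\Lambda\subseteq\Lambda$, then $p^c\Lambda\subseteq\bigoplus_s(\Lambda\cap\cL_s)$.
\end{lemma}

\begin{proof}
All slopes are at most $k$. If $t\les0$ is a slope, there is another slope in $(t,t+k]$, since otherwise $\cL_{\les t}$ would be an ideal, against \eqref{eff}. Hence all slopes lie in $[-dk,k]$.

Factor the characteristic polynomial of $\psi$ as $\chi_s\chi'$, where $\chi_s$ corresponds to $\cL_s$. The coefficients of both factors are bounded in terms of $k$ and $d$. Their resultant is a product of differences $\lambda-\mu$ with $|\lambda-\mu|=\max(|\lambda|,|\mu|)\ges p^{-dk}$. By B\'ezout's identity, the projection onto $\cL_s$ is a polynomial in $\psi$ whose degree and coefficients are bounded in terms of $k$ and $d$.
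\end{proof}

\begin{proposition}\label{dense}
Let $\cL$ be $k$-bounded. The complete flags of $\cL$ that are stable under the slope derivation of some $k$-simple automorphism are $p$-adically dense, hence Zariski dense, in the flag variety.
\end{proposition}

\begin{proof}
Fix a basis $e_1,\dots,e_d$, and let $\Lambda_n$ be the lattice with basis $(p^{in}e_i)_i$. By Lemma \ref{proj}, some lattice between $p^c\Lambda_n$ and $\Lambda_n$ has a basis of eigenvectors of a slope derivation $D_n$. Let the columns of $M_n$ be the coordinates of these eigenvectors with respect to $(p^{in}e_i)_i$. Then $M_n$ is integral and $|\det M_n|\ges p^{-cd}$. Along a subsequence, $M_n$ tends to an invertible matrix $M$. After permuting the columns, the leading principal minors of $M$ are non-zero.

The first $j$ eigenvectors span a $D_n$-stable subspace. With respect to $(e_i)$, its Pl\"ucker coordinate indexed by $I$ is $p^{n\sum_{i\in I}i}$ times the minor of $M_n$ with rows $I$ and columns $1,\dots,j$. The coordinate $I=\{1,\dots,j\}$ dominates as $n\to\infty$, so these subspaces tend to $\gen{e_1,\dots,e_j}$.
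\end{proof}

\subsection{Generic flags}

From now on $\cL$ is $k$-bounded. By Proposition \ref{dense} we can choose a $k$-simple $\psi$ whose slope derivation $D$ preserves a \emph{generic} flag $V_1\subset\dots\subset V_d$. This means that the flag lies in a non-empty Zariski-open set fixed in advance, on which each of the finitely many subspaces built from it below has its generic dimension. In particular, an upper bound on a rank proved for this flag holds for every flag at which the map in question is defined.

Let $\alpha_j$ be the eigenvalue of $D$ on $V_j/V_{j-1}$. Suppose that a $D$-stable subspace $S$ is \emph{determined by} $V_1\subset\dots\subset V_j$, that is, it is a rational function of this partial flag. Put $e=\dim(S+V_j)/V_j$. Generically, $V_{d-e}/V_j$ is a complement of $(S+V_j)/V_j$ in $\cL/V_j$. Therefore
\begin{equation}\label{star}
\text{the eigenvalues of $D$ on $(S+V_j)/V_j$ are }\alpha_{d-e+1},\dots,\alpha_d.
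\end{equation}

\begin{lemma}\label{basic}
The following holds.
\begin{enumerate}
\item $D\cL\subseteq\n$.
\item $0\ne\z\subseteq\cL_{>0}$. Hence $\alpha_d>0$, and $\alpha_{d-1}>0$ if $\dim\z\ges2$.
\item If $\cL$ is not of scalar type, then $\alpha_1+\alpha_2=\alpha_d$ and $\dim\cL/\n\les1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mathfrak r$ be the solvable radical. The Killing form of $\cL/\mathfrak r$ is non-degenerate on the image of each $V_j$, by genericity, and $D$ is skew for it. Gram--Schmidt orthogonalization gives a basis of $\cL/\mathfrak r$ of non-isotropic eigenvectors of $D$, so $D\cL\subseteq\mathfrak r$. In characteristic $0$ every derivation maps $\mathfrak r$ into $\n$ \cite[Chapter III, Theorem 7]{Jac}. As $D$ is diagonalizable, $D\cL=D^2\cL\subseteq\n$.

(2) Since $D\neq0$, we have $\n\ne0$ and so $\z\neq0$. By (1), $\cL=\cL_0+\n$, so each $\z\cap\cL_s$ is an ideal. Now apply \eqref{eff}, and then \eqref{star} with $j=0$.

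(3) Suppose that $[V_2,V_2]\subseteq V_2$. By genericity, $[u,v]\in\gen{u,v}$ for all $u,v$. Then $\ad u$ acts on $\cL/\gen u$ as the scalar $f(u)=\operatorname{tr}(\ad u)/(d-1)$. So $[u,v]=f(u)v-f(v)u$, and $\cL$ is of scalar type. Thus $[V_2,V_2]\not\subseteq V_2$, and \eqref{star} gives $\alpha_1+\alpha_2=\alpha_d>0$. If $\dim\cL/\n\ges2$, then $DV_2\subseteq V_2\cap\n=0$, a contradiction.
\end{proof}

\begin{theorem}\label{one}
A $1$-bounded Lie algebra is of scalar type.
\end{theorem}

\begin{proof}
Assume that $\cL$ is not of scalar type. On a non-zero $\psi$-stable subspace of $\cL_{>0}$ we have $|\det\psi|\ges p$. By (a), $\psi$ is irreducible on $\cL_{>0}$, so $\cL_{>0}=\z$. Then $\n\cap\cL_{\les0}$ is an ideal, hence zero, and $\n=\z$ is abelian. By Lemma \ref{basic}, $\cL=\gen x\oplus\n$. The map $X=\ad x|_\n$ is neither nilpotent nor scalar. In particular $m=\dim\n\ges2$.

Now let $\psi$ be an arbitrary $1$-simple automorphism, with $\psi x\in cx+\n$. On $\n$ we have $\psi X=cX\psi$, and $|c|=1$ because $X$ is not nilpotent. So $X$ preserves slopes, and $\n\cap\cL_{\les0}$ is again an ideal, hence zero. As above, $\psi|_\n$ is irreducible with $|\det|=p$. All its eigenvalues therefore have absolute value $p^{1/m}$.

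Choose a basis $v,Xv,e_3,\dots,e_m$ of $\n$. Let $\Lambda_n$ have basis $x,p^{-n}v,p^nXv,e_3,\dots,e_m$, and let $\psi_n$ be $1$-simple with $p\psi_n\Lambda_n\subseteq\Lambda_n$. In these bases of $\n$, the matrices of $p^{2n}X$ tend to a matrix $E$ of rank $1$. Along a subsequence, the matrices of $\psi_n|_\n$ tend to a matrix $P$, and $PE=cEP$ for some $c$. So $P$ preserves the image of $E$ and has an eigenvalue in $\Q_p$. But all eigenvalues of $P$ have absolute value $p^{1/m}$, a contradiction.
\end{proof}

\begin{theorem}\label{many}
A $k$-bounded Lie algebra is of one of the types (a), (b), (c) of Theorem \ref{B}.
\end{theorem}

\begin{proof}
We may assume that $\cL$ is not of scalar type. Rescale $D$ so that $\alpha_1+\alpha_2=\alpha_d=1$. Let $x,y,w$ be eigenvectors of $D$ with $V_1=\gen x$, $V_2=\gen{x,y}$ and $V_3=\gen{x,y,w}$, and put $X=\ad x$. Recall that, in characteristic $0$, the identity $[u,[u,v]]=0$ implies nilpotency of class at most $2$.

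\emph{Case 1: $\cL$ is nilpotent.} Assume that the class is at least $3$; we show that $\cL$ is of type (a). We have $X^2y\ne0$ and $V_2\cap[\cL,\cL]=0$. Applying \eqref{star} to the line $\gen{X^2y}$ gives $2\alpha_1+\alpha_2=1$, so $\alpha_1=0$ and $\alpha_2=1$. Applying it to the plane $\gen{Xy,X^2y}$ gives $\alpha_{d-1}=1$.

For $i\ges1$, the subspace $[V_2,X^iy]$ has dimension at most $2$ and is determined by $V_1\subset V_2$. So $1$ is its only eigenvalue. Since $[y,X^iy]$ has weight $2$, it vanishes. By the Leibniz rule, all $X^iy$ with $i\ges0$ commute. If $\dim\cL/[\cL,\cL]=2$, then $x$ and $y$ generate $\cL$, and the $X^iy$ span an abelian ideal of codimension $1$.

Otherwise $V_3\cap[\cL,\cL]=0$. As $X$ has rank at least $2$, the subspace $XV_3=\gen{Xy,Xw}$ is a plane, and \eqref{star} gives $\alpha_3=1$. The line $\gen y$ is the centralizer of $Xy$ in $V_2$, so it is determined by $V_1\subset V_2$. Thus \eqref{star} applies to $[y,V_3]$, which has dimension at most $2$. It shows that the vector $[y,w]$, of weight $2$, is zero. By genericity of $V_3$, the map $\ad y$ has rank $1$. We have proved that, for a generic flag $\gen x\subset\gen{x,u}$, some $\ad(u+cx)$ has rank $1$.

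Let $\mathfrak m$ be the centralizer of $y$. It is a subalgebra of codimension $1$, hence an ideal, and $\cL=\gen x\oplus\mathfrak m$. For generic $u\in\mathfrak m$, choose $c$ as above. The image of $\ad(u+cx)$ contains $Xu$ and $cXy$, while $Xu$ and $Xy$ are independent. So $c=0$ and $[u,\cL]=\gen{Xu}$. For generic $u,u'\in\mathfrak m$ we get $[u,u']\in\gen{Xu}\cap\gen{Xu'}=0$. Hence $\mathfrak m$ is abelian.

\emph{Case 2: $\dim\cL/\n=1$.} Assume that $\n$ is not abelian; we show that $\cL$ is of type (c). Fix $x_0\notin\n$ and normalize $x\in x_0+\n$. The eigenvalues of $X$ on $\n$ are those of $\ad x_0$. By Lemma \ref{basic}(1), $\alpha_1=0$ and so $\alpha_2=1$. We may take $y,w\in\n$, and then $\gen y=V_2\cap\n$ and $\gen{y,w}=V_3\cap\n$.

As $\n$ is nilpotent, $[y,w]\notin V_3$, so \eqref{star} gives $\alpha_3=0$. The vector $[y,[y,w]]$ has weight $2$, so it vanishes by \eqref{star}. Hence $\n$ has class $2$. We claim that $X-\lambda$ has rank at most $1$ on $\n$ for some $\lambda\in\Q_p$.
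\begin{itemize}
\item If $Xw\in V_3$, then $Xw\in\gen w$ by comparing weights. So a generic plane of $\n$ contains an eigenvector of $X$, and the claim follows.
\item If $Xw\notin V_3$, then \eqref{star} for $XV_3$ gives $\alpha_{d-1}=0$. So $\z=\gen{[y,w]}$ by Lemma \ref{basic}(2). The subspace $[y,V_3]=\gen{Xy,[y,w]}$ has weight $1$, so its dimension modulo $V_3$ is $1$. Hence $Xy\in\gen y+\z$. By genericity $X$ is a scalar on $\n/\z$, and the claim follows.
\end{itemize}
Since $x$ is generic in $x_0+\n$, the span of $\ad x_0-\lambda$ and $\ad\n$ consists of endomorphisms of $\n$ of rank at most $1$. The non-zero members of such a space have a common kernel or a common image. A common kernel would be a central hyperplane of $\n$, which is impossible. So $[\n,\n]=\gen z$ is a line, and $\ad x_0$ acts as $\lambda$ on $\n/\gen z$ and as $2\lambda$ on $z$. As $\cL$ is not nilpotent, $\lambda\ne0$. Rescale $x_0$ so that $\lambda=1$, and let $W$ be the $1$-eigenspace.
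\end{proof}

\section{Results on groups}\label{groups}

\subsection{Groups of bounded index}

\begin{proposition}\label{transfer}
Let $G$ be an infinite $p$-adic analytic pro-$p$ group. If every open subgroup of $G$ is self-similar of index at most $p^k$, then the Lie algebra $\cL$ of $G$ is $k$-bounded.
\end{proposition}

\begin{proof}
Let $\Lambda$ be a lattice. After multiplying it by a power of $p$, we may assume that $[\Lambda,\Lambda]\subseteq p^{kd+2}\Lambda$ and that $U=\exp\Lambda$ is a uniform open subgroup of $G$. Let $\varphi:H\to U$ be simple of index at most $p^k$, with differential $\psi$. Then $\log\varphi(h)=\psi(\log h)$ for all $h\in H$, as one sees on a high power of $h$. Thus $\log H\subseteq\Lambda\cap\psi^{-1}\Lambda$.

The logarithm takes cosets of $U^{p^n}$ to cosets of $p^n\Lambda$ \cite[Section 4.3]{DDMS}, so it preserves Haar measure. Hence $\Lambda\cap\psi^{-1}\Lambda$ has index at most $p^k$ in $\Lambda$. This gives $p^k\psi\Lambda\subseteq\Lambda$ and, by Remark \ref{index}, condition (a).

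Suppose that $\mathfrak a\ne0$ is a $\psi$-stable ideal on which all eigenvalues are integral. Put $B=\Lambda\cap\mathfrak a$ and $I=\sum_{i<d}\psi^iB$. By the Cayley--Hamilton theorem, $\psi I\subseteq I$. Also $B\subseteq I\subseteq p^{-kd}B$, so $[\Lambda,I]\subseteq p^2I$. For large $m$, the set $\exp(p^mI)$ lies in $H$ and is stable under $\varphi$ and under conjugation by $U$. It generates a non-trivial invariant normal subgroup, a contradiction. This proves (b). Taking $\mathfrak a=\ker\psi$ shows that $\psi$ is an automorphism.
\end{proof}

\begin{remark}\label{delta}
Let $\delta$ be an injective endomorphism of a group $U$, with image of finite index. If $\bigcap_n\delta^n(U)$ contains no non-trivial normal subgroup of $U$, then $\delta^{-1}$ is simple.

For example, let $\mathcal O$ be a complete discrete valuation ring with uniformizer $\pi$ and residue field $\F_p$. Let $U=\mathcal O^m\rtimes\Gamma$ with $m\ges1$ and $\Gamma\les\mathcal O^*$. Let $\delta$ fix $\Gamma$ and send $(a_1,\dots,a_m)$ to $(\pi a_m,a_1,\dots,a_{m-1})$. The intersection is $\Gamma$, which acts faithfully on $\mathcal O^m$. So $U$ is self-similar of index $p$.
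\end{remark}

\begin{proof}[\bf Proof of Theorem \ref{B}]
Clearly (1) implies (2), and (2) implies (3) by Proposition \ref{transfer} and Theorem \ref{many}. Assume (3). For every sufficiently small open subgroup $U$ we give a map $\delta$ as in Remark \ref{delta}, with index depending only on $\cL$. The abelian case is covered by that remark.

In case (a), $U=\gen t\ltimes B$, where $B\simeq\Z_p^{d-1}$ and $\gen t$ acts faithfully. Let $\delta$ fix $t$ and multiply $B$ by $p$.

In case (b), $U$ is torsion-free of class $2$, and we argue as for discrete groups \cite{BS}. Lift a basis of $U/Z(U)$ to $x_1,\dots,x_r$. Put $\delta(x_i)=x_i^p$, and $\delta(z)=z^{p^2}$ for $z\in Z(U)$.

In case (c), let $\mathcal N=W\times\Q_p$, with product
$$(u,a)(v,b)=(u+v,\;a+b+\tfrac12\omega(u,v)).$$
Let $\lambda\in1+p^2\Z_p$ act by $(u,a)\mapsto(\lambda u,\lambda^2a)$. We may regard $U$ as a compact open subgroup of the semidirect product. After conjugation, $U=\gen\lambda\ltimes N$ with $\lambda\neq1$ and $N\les\mathcal N$. Let $I=N\cap(0\times\Q_p)$, viewed as a lattice in $\Q_p$, and let $\Lambda$ be the image of $N$ in $W$. Then $\omega(\Lambda,\Lambda)\subseteq I$.

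The lattice $\Lambda$ is the orthogonal sum of its radical and of non-degenerate planes. Let $\delta$ be $p^4$ on the radical and on $0\times\Q_p$. For each plane, choose a basis $e,f$ with lifts $(e,a),(f,b)\in N$ such that $|a|\ges|b|$.
\begin{itemize}
\item If $a\in\frac12I$, let $\delta$ be $p^2$ on the plane.
\item Otherwise $m=-b/(a+\frac12\omega(e,f))\in\Z_p$, and $(e,a)^m(f,b)=(me+f,0)$. Replace $f$ by $me+f$, and put $\delta e=p^4e$ and $\delta f=f$.
\end{itemize}
Then $\delta$ is an automorphism of $\mathcal N$ that commutes with $\lambda$, and its determinant depends only on $\cL$. It sends each chosen generator of $N$ to a power of itself modulo $I$, so $\delta(N)\les N$. Extend $\delta$ to $U$ by fixing $\lambda$. Every non-trivial normal subgroup of $U$ meets $Z(N)$ non-trivially, whereas $Z(N)\cap\bigcap_n\delta^n(U)=1$.
\end{proof}

\begin{remark}\label{A5}
Finite unsolvable quotients do occur. For $p\ges7$ consider $\Z_p^4\rtimes A_5$, with a faithful action. By the Schur--Zassenhaus theorem, each open subgroup is a semidirect product of a lattice and a finite group acting faithfully. Multiplying the lattice by $p$ shows that it is self-similar of index $p^4$.
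\end{remark}

\subsection{Affine groups}\label{affine}

In Sections \ref{affine} and \ref{linear}, $G$ is an infinite $p$-adic analytic pro-$p$ group that is hereditarily self-similar of index $p$. Its Lie algebra $\cL$ is of scalar type, by Proposition \ref{transfer} and Theorem \ref{one}. Put $V=\cL$ if $\cL$ is abelian, and $V=[\cL,\cL]$ otherwise.

\begin{lemma}\label{embed}
The group $G$ embeds in $V\rtimes GL(V)$ in such a way that $A=G\cap V$ is a lattice, with Lie algebra $V$, and the scalars have finite index in $\Gamma=G/A\les GL(V)$.
\end{lemma}

\begin{proof}
First, $G$ has no non-trivial finite normal subgroup (compare \cite{DM}). Otherwise it has an open subgroup $U\times C$ with $U$ uniform and $|C|=p$. Let $\varphi:H\to U\times C$ have index $p$. If $C\les H$, then $C$ is invariant. If not, then $U\times C=H\times C$, and $H^p$ is invariant. So $U\times C$ is not self-similar of index $p$, a contradiction.

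If $\cL$ is not abelian, then $\operatorname{Aut}\cL=V\rtimes GL(V)$. The adjoint representation has finite, hence trivial, kernel. The Lie algebra of its image consists of the translations and the scalars, as required.

If $\cL$ is abelian, the kernel $A$ of the adjoint representation is open and has open center. By Schur's theorem $[A,A]$ is finite, hence trivial. Likewise $A$ is torsion-free. Since $\Gamma$ is finite, $H^2(\Gamma,V)=0$, and this gives the embedding.
\end{proof}

We write $\bar g\in\Gamma$ for the linear part of $g\in G$. Open subgroups of $G$ inherit this description, with the same $V$, so all results below apply to them too.

Let $\varphi:H\to G$ be simple of index $p$. Its differential restricts to a linear map $\psi:V\to V$, which agrees with $\varphi$ on an open subgroup of $A$. We have
\begin{equation}\label{equi}
\psi\,\bar h=\ol{\varphi(h)}\,\psi\qquad(h\in H).
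\end{equation}
Multiplying by a large power of $p$ and using simplicity, we see that
\begin{equation}\label{simple}
\text{no non-zero finitely generated $\Z_p$-submodule of $V$ is stable under both $\Gamma$ and $\psi$.}
\end{equation}
In particular, $\ker\psi$ contains no non-zero $\Gamma$-submodule.

\begin{lemma}\label{types}
One of the following holds.
\begin{enumerate}
\item[(I)] $A\not\les H$. Then $\psi$ is invertible and normalizes $\Gamma$. Its inverse maps $A$ into $A$ and has Eisenstein characteristic polynomial. Moreover, $G$ splits over $A$.
\item[(II)] $A\les H$. Then $Q=\ol{\varphi(A)}$ is a non-trivial finite subgroup of $\Gamma$, and the fixed space $V^Q$ contains both $\psi V$ and $\varphi(A)\cap A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $A\not\les H$, so that $\bar H=\Gamma$. By \eqref{equi}, $\ker\psi$ is $\Gamma$-stable, hence zero. Again by \eqref{equi}, $\varphi$ maps $A_0=A\cap H$ into $A$, and so agrees with $\psi$ on $A_0$. Also $\psi\Gamma\psi^{-1}\les\Gamma$. Equality holds, because conjugation fixes the scalar subgroup, which has finite index.

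If $\psi$ had an integral eigenvalue, some $v\neq0$ would have bounded forward orbit under $\psi$. The bounded set $\bigcup_n\Gamma\psi^nv$ would then contradict \eqref{simple}. So all eigenvalues are non-integral. As $\psi A_0\subseteq A$ and $[A:A_0]=p$, we get $|\det\psi|=p$ and $\psi A_0=A$. Thus the characteristic polynomial of $\psi^{-1}$ is Eisenstein. Finally, $\varphi$ is an isomorphism onto $G$. Each $\varphi^{-n}(G)$ maps onto $\Gamma$ and meets $A$ in $\psi^{-n}A$. By compactness, their intersection is a complement of $A$.

Assume that $A\les H$. Then $Q$ is finite, and $Q\ne1$ because $A$ is not invariant. We have $\psi V\subseteq V^Q$ by \eqref{equi}, and $\varphi(A)\cap A\subseteq V^Q$ because $\varphi(A)$ is abelian.
\end{proof}

\begin{proposition}\label{cyclic}
The group $\Gamma$ is procyclic.
\end{proposition}

\begin{proof}
A finite non-cyclic $p$-group contains $C_p\times C_p$ or the quaternion group $Q_8$. If $\Gamma$ is infinite and torsion-free, it is abelian by Schur's theorem, hence procyclic. So, passing to an open subgroup of $G$, it suffices to exclude the following:
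\begin{enumerate}
\item[(i)] $\Gamma=\gen q\times\gen s$, where $q$ has order $p$, and $s$ either has order $p$ or is a scalar of infinite order in $1+p^2\Z_p$;
\item[(ii)] $p=2$ and $\Gamma=Q_8$.
\end{enumerate}

\emph{Case (i).} The commutator of lifts $(u,q),(v,s)\in G$ is the translation $c=(1-s)u+(q-1)v$. There are finitely many subgroups $R\les\Gamma$ of order $p$. For each of them, $c$ is a non-constant affine function of $(u,v)$ modulo $V^R$. So we can choose the lifts, and then an integer $N$, such that $c\notin V^R+p^NA$ for all $R$.

Let $G_1$ be the open subgroup generated by the two lifts and $p^NA$. The group $G_1/p^NA$ is $2$-generated and its quotient $\Gamma$ is not procyclic. So every closed $S\les G_1$ with $\bar S=\Gamma$ maps onto $G_1/p^NA$. For such $S$ we get $c\in[S,S]+p^NA$, and therefore
\begin{equation}\label{twist}
[S,S]\not\subseteq V^R\quad\text{for all }R.
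\end{equation}

Apply Lemma \ref{types} to $G_1$. In case (I), a complement contradicts \eqref{twist}. In case (II), put $S=\varphi(H)$. Since $\Gamma$ is abelian, $[S,S]=\varphi([H,H])\subseteq V^Q$. It is thus enough to show that $\bar S=\Gamma$.

Suppose that some $h\in H$ has $\bar h$ of order $p$. The $\Gamma$-module $(\bar h-1)V$ is not killed by $\psi$. So $\ol{\varphi(h)}$ acts non-trivially on $\psi V$, and it is an element of finite order outside $Q$. This forces $\Gamma=C_p\times C_p$ and $\bar S=\Gamma$. If there is no such $h$, then $s$ is a scalar of infinite order, $Q=\gen q$, and $\bar h\in s\gen q$ for some $h\in H$. Applying \eqref{equi} to $h^p$ gives $\ol{\varphi(h)}\in s\gen q$. Again $\bar S=\Gamma$.

\emph{Case (ii).} Let $z$ be the central involution. In case (I), $\psi$ is irreducible and preserves $V^z$, so $z=-1$. Then $\Gamma$ spans the quaternion division algebra over $\Q_2$. The map $\psi$ normalizes this algebra, hence its unique maximal order, whose residue field is $\F_4$. Indices between lattices over this order are powers of $4$, which contradicts $|\det\psi|=2$.

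In case (II), $z=\bar h^2$ for some $h\in H$, and $\ol{\varphi(h)}^{\,2}\in\gen z\les Q$. By \eqref{equi}, $\psi$ kills the non-zero $\Gamma$-module $(z-1)V$, a contradiction.
\end{proof}

\subsection{Procyclic linear part}\label{linear}

\begin{lemma}\label{adm}
Let $\gamma\in\ol\Q_p$ have a $p$-power in $1+p\Z_p$. Then $\Z_p[\gamma]$ is the ring of integers of $\Q_p(\gamma)$ if and only if $\gamma$ is admissible. In that case its residue field is $\F_p$, and $\gamma^p$ is admissible.
\end{lemma}

\begin{proof}
Since $|\gamma-1|<1$, the ring $\Z_p[\gamma]$ is local with residue field $\F_p$. We may assume that $\gamma\notin\Q_p$. Let $\mu=\gamma^{p^n}$ be the first $p$-power in $\Q_p$, and put $\beta=\gamma^{p^{n-1}}$.

If $\mu\notin1+p^2\Z_p$, then $\gamma-1$ is a root of the Eisenstein polynomial $(1+X)^{p^n}-\mu$. If $\mu\in1+p^2\Z_p$ and $p$ is odd, then $\beta=\zeta_p\lambda$ with $\lambda\in1+p\Z_p$. So $\beta-1$ is a uniformizer of $\Q_p(\zeta_p)$, and $(1+X)^{p^{n-1}}-\beta$ is Eisenstein over that field. In both cases $\Z_p[\gamma]$ is the ring of integers.

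If $p=2$ and $\mu\equiv1\pmod4$, then $\mu\equiv5\pmod8$, since $\mu$ is not a square. So $\Q_2(\beta)$ is the unramified quadratic extension, and $\Z_2[\gamma]$ is not the ring of integers. The statement on $\gamma^p$ is clear from the definition.
\end{proof}

Write $\Gamma=\gen\gamma$, and choose $t\in G$ with $\bar t=\gamma$.

\begin{proposition}\label{inf}
If $\Gamma$ is infinite, then $G$ is of type (1) in Theorem \ref{A}.
\end{proposition}

\begin{proof}
Here $G=\gen t\ltimes A$, and case (II) is impossible because $\Gamma$ is torsion-free. In case (I), the elements $\psi\gamma\psi^{-1}$ and $\gamma$ of $\Gamma\simeq\Z_p$ have a common scalar power, so they are equal. The centralizer of $\psi$ is the field $E=\Q_p[\psi]$, and its ring of integers $\Z_p[\psi^{-1}]$ preserves $A$. So $K=\Q_p[\gamma]\subseteq E$ is a field, and $A$ is a module over its ring of integers $\mathcal O_K$.

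The same holds for the open subgroup $\gen t\ltimes B$, where $B\subseteq A$ is a lattice that is free over $\Z_p[\gamma]$. Hence $\Z_p[\gamma]=\mathcal O_K$. By Lemma \ref{adm}, $\gamma$ is admissible. Since $A$ is free over $\mathcal O_K$, we have $G\simeq G(\gamma,m)$.
\end{proof}

\begin{proposition}\label{fin}
If $\Gamma$ is finite, then $G$ is of type (1), (2) or (3) in Theorem \ref{A}.
\end{proposition}

\begin{proof}
Let $|\Gamma|=p^n$. We may assume that $n\ges1$. Write $V=\bigoplus_{i=0}^nV_i$ with $V_i\simeq\Q_p(\zeta_{p^i})^{m_i}$, so that $m_n\ges1$. Let $Z\les\Gamma$ be the subgroup of order $p$. If $V^Z=0$, then $t^{p^n}=1$ and $G\simeq G(\zeta_{p^n},m_n)$.

Assume that $V^Z\ne0$. Then case (I) cannot occur for any open subgroup with non-trivial linear part, since an irreducible $\psi$ cannot preserve $V^Z$.

\emph{Step 1: $G$ is torsion-free.} Otherwise some $g$ of order $p$ has $\gen{\bar g}=Z$. Put $B_0=A\cap V^Z$ and $B_1=A\cap(\bar g-1)V$. Consider the open subgroup $B_0\times(\gen g\ltimes B_1)$, and let $\tau$ be its projection to $B_0$. We are in case (II), so $H=B_0\oplus B_1$ and $\psi V\subseteq V^Z$. Then $\psi=\tau\varphi$ on $H$, as one checks on an open subgroup. Hence $\psi B_0\subseteq B_0$, against \eqref{simple}.

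\emph{Step 2: $m_n\les\dots\les m_0$.} We have $H=\gen{t^p}A$ and $\psi V\subseteq V^Z=\bigoplus_{i<n}V_i$. Put $\gamma'=\ol{\varphi(t^p)}$, so that $\psi\gamma^p=\gamma'\psi$. If $n\ges2$, then $\gamma'$ has eigenvalues of order $p^{n-1}$ on $\psi V_n\ne0$. Since $\psi V_n\subseteq V^Z$, the element $\gamma'$ generates $\Gamma$. Comparing eigenvalues, we get
$$\psi V_0\subseteq V_0,\qquad\psi V_i\subseteq V_{i-1}\quad(i\ges1).$$
These inclusions are clear when $n=1$. Since $\ker\psi$ contains no non-zero submodule, the dual $\Gamma$-module $V_i^*$ is generated by $\psi^*V_{i-1}^*$. It is therefore generated by $m_{i-1}$ elements, and $m_i\les m_{i-1}$. For $n=1$ this shows that $G$ is of type (2).

\emph{Step 3: if $n\ges2$, then $m_0=1$.} Extend the non-zero translation $t^{p^n}$ to a basis $t^{p^n},e_2,\dots,e_m$ of $V_0$ contained in $A$, where $m=m_0$. Pass to the open subgroup
$$G_1=\bigl(\gen t\ltimes(A\cap(\gamma-1)V)\bigr)\times\gen{e_2,\dots,e_m},$$
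to which Step 2 applies. Let $\tau:G_1\to V_0$ be the homomorphism that records the translation part along $V_0$. Its image is the lattice $M$ with basis $e_1=\tau(t),e_2,\dots,e_m$.

Each $h\in\{t^p,e_2,\dots,e_m\}$ has a power that is a translation in $V_0$, so $\psi\tau(h)=\tau\varphi(h)$. Thus $\psi$ maps $\gen{pe_1,e_2,\dots,e_m}$ into $M$. Moreover, the $e_1$-coordinate $j$ of $\psi(pe_1)$ is a unit, because $\gamma'$ generates $\Gamma$. So the characteristic polynomial of $p\psi|_{V_0}$ is congruent to $X^{m-1}(X-j)$ modulo $p$. Hence $\psi|_{V_0}$ has an eigenvalue of absolute value $p$. By Remark \ref{index}, its other $m-1$ eigenvalues are integral. As $\Gamma$ is trivial on $V_0$, \eqref{simple} forces $m=1$.

For $n\ges2$, Steps 2 and 3 give $V\simeq\Q_p[\Gamma]$. If $n\ges3$, the linear part of $\gen{t^p}A$ has order at least $p^2$ and a fixed space of dimension $p$. This contradicts Step 3. So $n=2$, and $G$ is of type (3).
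\end{proof}

\subsection{Proofs of Theorems \ref{A} and \ref{C}}

\begin{proof}[\bf Proof of Theorem \ref{A}]
By Propositions \ref{cyclic}, \ref{inf} and \ref{fin}, every hereditarily self-similar group is on the list. We go through the three types, proving the converse and deciding the strong property.

\emph{Type (1).} The group $G(\gamma,m)$ is self-similar of index $p$ by Lemma \ref{adm} and Remark \ref{delta}. Let $S$ be a closed subgroup not contained in $A=\Z_p[\gamma]^m$. Its linear part is generated by some $\gamma'=\gamma^{p^i}\neq1$, which is admissible. A lift of $\gamma'$ fixes a point of $V$, because $\gamma'-1$ is invertible. Hence $S\simeq(S\cap A)\rtimes\gen{\gamma'}$, and $S$ is either some $G(\gamma',m')$ or isomorphic to $\gen{\gamma'}$.

Thus all infinite closed subgroups are self-similar of index $p$. The group $C_p$ is self-similar of index $p$, but $C_{p^2}$ is not, since its maximal subgroup is always invariant. Both assertions follow for this type.

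\emph{Type (2).} Write $V=V_0\oplus V_1$ as before, take $t\notin A$, and put $A_0=A\cap V_0$. The group $C=\gen tA_0$ is abelian and torsion-free, so $C\simeq\Z_p^a$. Also $C\cap A=A_0$ has index $p$ in $C$. By Remark \ref{delta}, in a suitable basis, there is an isomorphism $\varphi_0:A_0\to C$ with no non-trivial invariant subgroup.

As $A_0$ is a direct summand of $A$, the map $\varphi_0$ extends to $\varphi:A\to C$. As the extension varies, $\psi|_{V_1}$ ranges over a coset of a lattice in $\operatorname{Hom}(V_1,V_0)$. The condition that $\ker\psi|_{V_1}$ contain no non-zero $\Gamma$-submodule is Zariski open. It is non-empty because $b\les a$: take the trace in each coordinate. Choose $\varphi$ satisfying this condition.

Let $N$ be an invariant normal subgroup. Then $\varphi(N)\les N\cap C\les A_0$ is $\varphi_0$-invariant, hence trivial. So $N$ spans a $\Gamma$-submodule of $\ker\psi$. This submodule meets both $V_0$ and $V_1$ trivially, so $N=1$. Thus $G$ is self-similar of index $p$.

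Open subgroups of $G$ are abelian or of type (2). If $b=1$, the same holds for all closed subgroups. If $b\ges2$, the closed subgroup $\gen t(A\cap V_1)$ has invariants $(1,b)$. It is not on the list, so one of its open subgroups is not self-similar of index $p$.

\emph{Type (3).} Here $V=V_0\oplus V_1\oplus V_2$ with each $V_i$ irreducible. Let $H=\gen{t^p}A$, and let $\tau:H\to V_0\oplus V_1$ record the translation part along $V_0\oplus V_1$. For $h\in H\setminus A$, the element $h^p$ is the translation $p\tau(h)$, so $\tau(h)\ne0$. Therefore $\tau(A)$ has index $p$ in the lattice $\tau(H)$. It follows that there is a homomorphism $H\to\Z_p$ that factors through $\tau$, sends $t^p$ to $1$, and sends $A$ into $p\Z_p$.

Its kernel $A'$ lies in $A$, and $H=\gen{t^p}\ltimes A'$. We have $\Q_pA'=V_2\oplus V'$, where $V'$ is a complement of $V_0$ in $V_0\oplus V_1$. Choose a non-zero linear map $\psi:V_2\to V_1$ with $\psi\gamma^p=\gamma\psi$, and a linear map $\psi:V'\to V_0$. Take both small enough that $\psi A'\subseteq A$. Then $\varphi(t^p)=t$ and $\varphi|_{A'}=\psi$ define a homomorphism $\varphi:H\to G$. Its differential extends $\psi$ and equals $p^{-1}$ on $V_0$. Exactly one choice of $\psi|_{V'}$ gives $\psi V_1=0$, and we avoid it.

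Let $N\ne1$ be an invariant normal subgroup, which we may take to be closed. The span of $N\cap A$ is non-zero and stable under $\Gamma$ and $\psi$, so it contains $V_0$. Hence $t^{p^j}\in N$ for some $j$. Applying $\varphi$ repeatedly gives $t\in N\les H$, a contradiction. So $\varphi$ is simple.

Open subgroups of $G$ are abelian, of type (3), or of type (2) with $a=b=p$. So $G$ is hereditarily self-similar of index $p$. It is not strongly so, because $H$ has $b=p\ges2$.
\end{proof}

The next lemma is a pro-$p$ counterpart, for index $p$, of a result of \cite{DS} on $\Z\wr\Z$.

\begin{lemma}\label{wreath}
Let $R=\Z_p[[T]]$. The group $G=R\rtimes\gen{1+T}$ is not self-similar of index $p$.
\end{lemma}

\begin{proof}
Let $\varphi:H\to G$ have index $p$, and put $R_0=R\cap H$. No element outside $R$ commutes with a non-zero element of $R$. So, if $\varphi(R_0)\not\subseteq R$, then $\varphi(R_0)\cap R=0$. In that case $\varphi$ kills the non-trivial normal subgroup $[H,H]$.

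Assume that $\varphi(R_0)\subseteq R$. If $R_0=R$, then $R$ is invariant. Otherwise $R_0$ is the ideal $(p,T)$, and some $h\in H$ acts as $1+T$. Let $\varphi(h)$ act as $1+f$, where $f=(1+T)^c-1$. Then $\varphi(Tr)=f\varphi(r)$ for $r\in R_0$. If $c=0$, then $\varphi$ kills $TR_0$. If $c\ne0$, then $f$ is prime to $p$, and $f\varphi(p)=p\varphi(T)$ gives $\varphi(p)\in pR$ and $\varphi(T)\in fR$. So $R_0$ is invariant.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{C}]
(1) Let $G$ be such a group, and let $A$ be a maximal abelian closed normal subgroup. We claim that $C_G(A)=A$. Otherwise, by solvability, $C_G(A)$ contains a closed normal subgroup $B>A$ of $G$ with $B/A$ abelian. This $B$ has class exactly $2$, so it contains a Heisenberg group. That contradicts Proposition \ref{transfer} and Theorem \ref{one}.

Fix $x\in G$, and view $A$ as a $\Z_p[[T]]$-module with $1+T$ acting as $x$. By Lemma \ref{wreath}, no cyclic submodule is free of rank $1$. Since $A$ is torsion-free, the Weierstrass preparation theorem shows that every cyclic submodule has finite $\Z_p$-rank. So, for $a,b\in A$, the group $\gen{x,a,b}$ is analytic, and its Lie algebra is of scalar type. Hence some $x^{p^j}$ acts as a scalar on the submodule generated by $a$ and $b$.

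Fix $a\ne0$, and let $x^{p^i}$ act on $a$ as $\lambda$. Then $A$ is the union of the closed subgroups $\ker(x^{p^{i+j}}-\lambda^{p^j})$, $j\ges0$. By Baire's theorem one of them is open. It equals $A$, because $A$ is torsion-free.

Thus $G/A$ modulo its scalar subgroup is a finitely generated solvable torsion pro-$p$ group, hence finite. So $G$ has an open subgroup $\gen gA$, with $g$ acting as a scalar in $1+p^2\Z_p$. The group $\gen gA/pA$ is abelian and finitely generated, so $A/pA$ is finite. Hence $A$ is finitely generated and $G$ is analytic.

(2) The group contains the infinite elementary abelian subgroup $A=\F_p[[T]]$, so it is not analytic. Let $S\neq1$ be a finitely generated closed subgroup. If $S\les A$, then $S$ has a finite $\F_p$-basis $e_1,\dots,e_r$. The map $e_i\mapsto e_{i-1}$, defined on $\gen{e_2,\dots,e_r}$, is simple of index $p$.

Otherwise $S\simeq(S\cap A)\rtimes\gen{1+T^{p^i}}$ for some $i$. Here $S\cap A$ is a submodule of $A$ over $\F_p[[T^{p^i}]]$, hence free of finite rank. So either $S\simeq\Z_p$ or $S$ has the form considered in Remark \ref{delta}. In both cases $S$ is self-similar of index $p$.
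\end{proof}

\section{Open problems}\label{open}

Our results do not give a classification among all pro-$p$ groups. In particular, Questions 4 and 5 of \cite{NS2}, on free pro-$p$ groups and Demushkin groups, are not answered here. Theorem \ref{C} also leaves the following problems.

\medskip\noindent
\textbf{Question 1.} Is every torsion-free pro-$p$ group that is strongly hereditarily self-similar of index $p$ analytic?

\medskip\noindent
\textbf{Question 2.} Which finite $p$-groups, and which non-analytic solvable pro-$p$ groups, are strongly hereditarily self-similar of index $p$?

\end{document}
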